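\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\cD{{\mathcal D}} \def\cF{{\mathcal F}} \def\cL{{\mathcal L}}
\def\cM{{\mathcal M}} \def\cN{{\mathcal N}} \def\cO{{\mathcal O}}
\def\cS{{\mathcal S}} \def\cW{{\mathcal W}} \def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}} \def\cZ{{\mathcal Z}} \def\cV{{\mathcal V}}
\def\rE{{\mathrm E}} \def\rG{{\mathrm G}}
\def\bbA{{\mathbb A}} \def\bbC{{\mathbb C}} \def\bbF{{\mathbb F}}
\def\bbH{{\mathbb H}} \def\bbN{{\mathbb N}} \def\bbP{{\mathbb P}}
\def\bbQ{{\mathbb Q}} \def\Gm{{\mathbb G}_m}
\def\pr{{\mathrm{pr}}} \def\id{{\mathrm{id}}} \def\St{{\mathrm{St}}}
\DeclareMathOperator{\Hom}{Hom} \DeclareMathOperator{\End}{End}
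\DeclareMathOperator{\Ind}{Ind} \DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\im}{im} \DeclareMathOperator{\coker}{coker}

\begin{document}

\title[The exact range of Green's formula]{The exact range of Green's formula for Lusztig's induction and restriction functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Three results form the background of this paper. (1) Green's formula makes the Hall algebra of a quiver a twisted bialgebra. (2) Fang, Lan and Xiao lifted it to a direct sum decomposition of $\Res\Ind(A\boxtimes B)$ for mixed semisimple complexes $A,B$. (3) For arbitrary complexes there is still a filtration, as in the work of Bu and Hennecart. We determine how far the direct sum decomposition extends, for every finite quiver and with coefficients of any characteristic. It holds for a class of complexes that we call formal, defined without weights or semisimplicity. Conversely, a complex that satisfies it against finitely many explicit test complexes is formal. In the $l$-adic setting, formal complexes are therefore the largest class that contains the mixed semisimple complexes and satisfies Green's formula. They are all semisimple if and only if the quiver is of finite type.
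\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

Let $Q$ be a finite quiver with vertex set $I$. If $Q$ has no loops, it defines a quantum group whose negative part $U_v^-$ is a twisted bialgebra. In any realization of $U_v^-$ by representations of $Q$, one has to explain why the product and the coproduct are compatible.

In \cite{Ringel}, Ringel realized the product by counting filtrations of representations over a finite field. In \cite{Green}, Green added the coproduct and proved the compatibility on the whole Hall algebra. This identity is known as Green's formula.

In \cite{Lusztig}, Lusztig defined induction and restriction functors for complexes on the stacks $\cM_\nu$ of representations of $Q$. In their terms the compatibility reads
\begin{multline}\label{G}\tag{G}
\Res_{\alpha',\beta'}\Ind_{\alpha,\beta}(A\boxtimes B)\simeq\\
\bigoplus_{\lambda\in\cN}(\Ind_{\alpha_1,\beta_1}\times\Ind_{\alpha_2,\beta_2})(\tau_\lambda)_!(\Res_{\alpha_1,\alpha_2}A\boxtimes\Res_{\beta_1,\beta_2}B)[-(\alpha_2,\beta_1)],
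\end{multline}
with the notation of section 3. Lusztig proved \eqref{G} for the complexes arising from flag varieties.

In \cite{XXZ}, Xiao, Xu and Zhao deduced \eqref{G} for semisimple complexes with Weil structure from Green's formula by taking traces. In \cite{FLX}, Fang, Lan and Xiao proved it for all mixed semisimple $\overline{\bbQ}_l$-complexes over $\overline{\bbF}_q$ by a geometric argument. Their theorem was extended to quivers with an automorphism in \cite{FLW} and to iterated functors in \cite{SX}. The proof in \cite{FLX} filters the left hand side and uses weights to split the filtration.

In \cite{BuH}, Bu and Hennecart constructed such a filtration for arbitrary complexes on a large class of smooth stacks, with a splitting result \cite[Theorem 4.13]{BuH} that applies to Lusztig's complexes. For reductive Lie algebras, which include the case of the Jordan quiver, Gunningham showed that the filtration splits on the abelian category of equivariant $D$-modules \cite{Gun1}, but not as a filtration of functors on the derived category \cite{Gun2}.

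These results leave open for which complexes \eqref{G} is true. We answer this question. The group $\Gm\times\Gm$ acts by scalar automorphisms on every point of $\cM_{\alpha_1}\times\cM_{\alpha_2}$, and an object of the derived category can detect this action. We call a complex $A$ on $\cM_\alpha$ \emph{formal} if none of its restrictions $\Res_{\alpha_1,\alpha_2}A$ does, see Definition \ref{formal}. From the variety of complete collineations we construct a test complex $B_\delta$ on $\cM_{2\delta}$ and an integral transform $\mathsf T_\delta$ on $\cM_\delta$ for each $\delta\neq0$.

\begin{theorem}\label{intro}
Let $Q$ be any finite quiver. The ground field is algebraically closed, and both it and the coefficient field may have any characteristic as in subsection 2.1. For a bounded constructible complex $A$ on $\cM_\alpha$, $\alpha\neq 0$, the following are equivalent:\\
(a) $A$ is formal;\\
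(b) \eqref{G} holds for $(A,B)$ and for $(B,A)$, for all formal $B$ and all $\alpha',\beta'$;\\
(c) \eqref{G} holds for $(A,B_\delta)$ and $(\alpha',\beta')=(\alpha,2\delta)$, for all $0\neq\delta\leqslant\alpha$;\\
(d) $A$ is a direct summand of $\mathsf T_\alpha(F)$ for some bounded constructible complex $F$.\\
Moreover, formal complexes are closed under induction and restriction.
\end{theorem}

In the setting of \cite{FLX}, mixed semisimple complexes are formal and the $B_\delta$ are mixed semisimple. So Theorem \ref{intro} contains the main theorem of \cite{FLX}, and it cannot be extended further.

\begin{corollary}\label{largest}
Consider $\overline{\bbQ}_l$-complexes over $\overline{\bbF}_q$.\\
(a) Formal complexes form the largest class that contains the mixed semisimple complexes and in which every pair satisfies \eqref{G}.\\
(b) All formal complexes are semisimple if and only if $Q$ is of finite type.
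\end{corollary}

We also obtain \eqref{G} for all semisimple complexes over $\bbC$ with complex coefficients, with no mixedness assumption. In the other direction, \eqref{G} fails for some perverse sheaf as soon as $Q$ has an arrow which is not a loop, and it can fail for semisimple complexes with coefficients of any positive characteristic.

Theorem \ref{intro} concerns isomorphisms of objects, not of functors. It does not classify the individual pairs satisfying \eqref{G}; for example, every pair does when $\alpha,\beta$ have disjoint supports. We do not treat the formality of semisimple $\overline{\bbQ}_l$-complexes without Weil structure in positive characteristic.

Weights are replaced in our proof by the injectivity of Euler classes. This idea is due to Atiyah and Bott \cite[Section 13]{AB} and Kirwan \cite{Kirwan}. The proof of Lemma \ref{trivial}(e) follows the argument of Broto and Henn \cite{BH} for Duflot's theorem. The word ``formal'' refers to equivariant formality in the sense of \cite{GKM}.

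In section 2, we recall the functors and introduce formal complexes and the test complexes. In section 3, we prove the theorem, starting with the formula and then turning to the converse. In section 4, we compare formal and semisimple complexes.

\section{Operations on equivariant complexes from quivers}

\subsection{Equivariant complexes}\

Let $k$ be an algebraically closed field and $l$ a prime invertible in $k$. The coefficient field $\Lambda$ is $\overline{\bbQ}_l$ or a finite field of characteristic $l$. For $k=\bbC$ we also allow the classical topology and any field $\Lambda$. We trivialize all Tate twists.

Our stacks are quotients $\cZ=[Z/L]$ of varieties by linear algebraic groups, and $\cD(\cZ)=\cD^b_L(Z)$ is the bounded constructible derived category. For the six operations see \cite{BL,LO,LZ}. We put $\Hom^\bullet(K,K')=\bigoplus_n\Hom(K,K'[n])$, which is a module over $H^\bullet(\cZ)$. We use two standard facts.

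\smallskip
(F1) Let $\rho$ be a composite of affine space bundles and of gerbes for connected unipotent groups, of relative dimension $d$. Then $\rho^*$ is fully faithful and the trace $\rho_!\rho^*[2d]\to\id$ is an isomorphism.

(F2) The Euler class of a vector bundle is zero if some subquotient bundle has a nowhere vanishing section. A class that vanishes on each stratum of a finite stratification is nilpotent.

\subsection{Central cocharacters}\

Let $\cZ=[Z/L]$, and let $\zeta:\Gm\to L$ be a central cocharacter acting trivially on $Z$. The homomorphisms $(z,g)\mapsto\zeta(z)g$ and $(z,g)\mapsto g$ induce smooth morphisms
$$a=a_\zeta,\ \pr:B\Gm\times\cZ\to\cZ.$$
We call $K\in\cD(\cZ)$ \emph{$\zeta$-trivial} if $a^*K\simeq\pr^*K$.

Write $H^\bullet(B\Gm)=\Lambda[u]$. A class $e\in H^{2n}(\cZ)$ is \emph{$\zeta$-monic} if the coefficient of $u^n$ in $a^*e$ lies in $\Lambda^\times$. For example, the Euler class of a vector bundle on which $\zeta$ has weights $\pm1$ is $\zeta$-monic.

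\begin{lemma}\label{trivial}
(a) There is a morphism $\eta_K:\pr^*K[1]\to a^*K$, natural in $K$, which vanishes if and only if $K$ is $\zeta$-trivial. In particular, $\zeta$-trivial complexes are closed under direct summands, as well as sums and shifts.\\
(b) Perverse sheaves and constant sheaves are $\zeta$-trivial.\\
(c) Tensor products preserve triviality. So do $h^*,h^!,h_*,h_!$, if $h:[Z/L]\to[Z'/L']$ is induced by a homomorphism taking $\zeta$ to a central cocharacter acting trivially on $Z'$. The cocharacters for which $K$ is trivial form a group.\\
(d) If there is a morphism between the pullbacks of $a^*K$ and $\pr^*K$ to $[\bbA^1/\Gm]\times\cZ$ which is invertible away from the origin, then $K$ is $\zeta$-trivial.\\
(e) If $K,K'$ are $\zeta$-trivial, then every $\zeta$-monic class acts injectively on $\Hom^\bullet(K,K')$.
\end{lemma}
\begin{proof}
Let $\sigma:\cZ\to B\Gm\times\cZ$ be the universal $\Gm$-torsor. It is surjective, and $a\sigma=\pr\,\sigma=\id$.

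(a) There is a Gysin triangle $F[1]\to\sigma_!\sigma^*F[2]\to F\xrightarrow{u}F[2]$, functorial in $F$. Let $\eta_K$ be the composite of the first arrow for $F=\pr^*K$ and the second arrow for $F=a^*K$. Then $\eta_K=0$ if and only if $\sigma_!K[2]\to a^*K$ factors through $\sigma_!K[2]\to\pr^*K$. By adjunction, this means that there is $v:\pr^*K\to a^*K$ with $\sigma^*v=\id$. Such a $v$ is invertible. Conversely, any isomorphism acquires this property after composition with an automorphism of $K$.

(b) Since $\Gm$ is connected, $\sigma^*$ is fully faithful on perverse sheaves. The case of constant sheaves is clear.

(c) The claim on tensor products is clear. The squares formed by $h$ with $a$ and with $\pr$ are Cartesian, so the second claim is base change. The last follows from $a_{\zeta\zeta'}=a_\zeta(\id\times a_{\zeta'})(\mathrm{diag}\times\id)$ and $a_{\zeta^{-1}}=a_\zeta(\mathrm{inv}\times\id)$.

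(d) By (F1), the morphism is the pullback of a morphism $v$ on $B\Gm\times\cZ$. Its restriction away from the origin is $\sigma^*v$, so $v$ is invertible.

(e) The map
$$a^*:\Hom^\bullet(K,K')\to\Hom^\bullet(a^*K,a^*K')\simeq\Hom^\bullet(K,K')[u]$$
is injective because $a\sigma=\id$. It turns multiplication by a $\zeta$-monic class into multiplication by a polynomial in $u$ with invertible leading coefficient.
\end{proof}

Parts (a) and (c) do not use boundedness. The next lemma takes the place of the weight argument.

\begin{lemma}\label{split}
Let $\cZ,\zeta$ be as above, $\pi:\cY\to\cZ$ a representable morphism and $F\in\cD(\cY)$. Let $\cY=\bigsqcup_s\cY_s$ be a finite partition, indexed by integers, such that each $\cY_{\geqslant s}$ is closed. Assume that\\
(a) each $C_s=(\pi|_{\cY_s})_!(F|_{\cY_s})$ is $\zeta$-trivial;\\
(b) there are a closed substack $\cY^0$, with each $\cY^0\cap\cY_s$ closed in $\cY$, and a $\zeta$-monic class $e$ whose pullback to $\cY\setminus\cY^0$ is nilpotent.\\
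Then $\pi_!F\simeq\bigoplus_sC_s$.
\end{lemma}
\begin{proof}
Let $C_{\geqslant s}$, $C_s^0$, $C_s'$ be the direct images with compact supports of the restrictions of $F$ to $\cY_{\geqslant s}$, $\cY_s\cap\cY^0$, $\cY_s\setminus\cY^0$. There are triangles
$$C_s\to C_{\geqslant s}\to C_{\geqslant s+1}\xrightarrow{\partial}C_s[1],\qquad C_s'\to C_s\to C_s^0\to C'_s[1].$$
Since $\cY_s\cap\cY^0$ is closed in $\cY_{\geqslant s}$, the arrow $C_s\to C_s^0$ factors through $C_{\geqslant s}$. Hence $\partial$ factors through $C_s'[1]$, and so a power of $e$ kills $\partial$. By descending induction, $C_{\geqslant s+1}\simeq\bigoplus_{s'>s}C_{s'}$ is $\zeta$-trivial. Lemma \ref{trivial}(e) gives $\partial=0$.
\end{proof}

\subsection{Induction and restriction functors}\

Let $H$ be the set of arrows $h:h'\to h''$ of $Q$. Loops and oriented cycles are allowed. For $\nu\in\bbN I$, fix an $I$-graded space $V_\nu$ of dimension vector $\nu$ and total dimension $|\nu|$, and put
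$$\rE_\nu=\bigoplus_{h\in H}\Hom((V_\nu)_{h'},(V_\nu)_{h''}),\quad\rG_\nu=\prod_{i\in I}GL((V_\nu)_i),\quad\cM_\nu=[\rE_\nu/\rG_\nu].$$
Let $\langle\nu,\nu'\rangle=\sum_i\nu_i\nu'_i-\sum_h\nu_{h'}\nu'_{h''}$ and $(\nu,\nu')=\langle\nu,\nu'\rangle+\langle\nu',\nu\rangle$.

For $\nu=\nu'+\nu''$, let $\cF_{\nu',\nu''}$ be the stack of pairs $N\subset R$ of representations of dimension vectors $\nu''$ and $\nu$. It has morphisms
$$\cM_{\nu'}\times\cM_{\nu''}\xleftarrow{\ q\ }\cF_{\nu',\nu''}\xrightarrow{\ p\ }\cM_\nu,\qquad q=(R/N,N),\quad p=R.$$
Here $p$ is projective and $q$ is as in (F1). Define
$$\Ind_{\nu',\nu''}=p_!q^*[-\langle\nu',\nu''\rangle],\qquad\Res_{\nu',\nu''}=q_!p^*[-\langle\nu',\nu''\rangle].$$
These become the functors of \cite[Section 2]{FLX} once every equivariant complex is shifted by the dimension of its group, which does not affect \eqref{G}. By base change, restriction is transitive. We write $\Res_{\nu_1,\dots,\nu_r}$ for the iterated functor, where the last factor is the subrepresentation.

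The \emph{scaling} of $V_{\nu_j}$ is the cocharacter of $\prod\rG_{\nu_s}$ that acts by scalars on $V_{\nu_j}$ and trivially on the other spaces. Write $V_\nu=V_{\nu'}\oplus V_{\nu''}$, and decompose $\rE_\nu=\rE^-\oplus\rE^0\oplus\rE^+$ into the weight spaces $-1,0,1$ of the scaling of $V_{\nu''}$. By (F1), $\Res_{\nu',\nu''}$ is a shift of the $\rG_{\nu'}\times\rG_{\nu''}$-equivariant hyperbolic localization $\kappa_!\iota^*$, where
\begin{equation}\label{hyp}
\rE^0\xleftarrow{\ \kappa\ }\rE^0\oplus\rE^+\xrightarrow{\ \iota\ }\rE_\nu.
\end{equation}

\subsection{Formal complexes}\

\begin{definition}\label{formal}
A complex $A\in\cD(\cM_\alpha)$ is \emph{formal} if, for all $\alpha=\alpha_1+\alpha_2$ in $\bbN I$, the complex $\Res_{\alpha_1,\alpha_2}A$ is trivial for the scalings of $V_{\alpha_1}$ and of $V_{\alpha_2}$. Zero summands are allowed.
\end{definition}

By Lemma \ref{trivial}, formal complexes are closed under sums, shifts and summands. Moreover, $A$ is formal if each $\Res_{\alpha_1,\alpha_2}A$ is a direct sum of shifted perverse sheaves, semisimple or not.

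The definition also applies on $\cM_\alpha\times\cM_\beta$, which is a stack of representations of $Q\sqcup Q$. External products of formal complexes are formal.

\begin{lemma}\label{res-formal}
If $A$ is formal, then so is $\Res_{\alpha_1,\alpha_2}A$.
\end{lemma}
\begin{proof}
By transitivity and Lemma \ref{trivial}(c), $\Res_{\nu_1,\dots,\nu_r}A$ is trivial for the simultaneous scaling of $V_{\nu_j},\dots,V_{\nu_r}$, for each $j$. These cocharacters generate a group containing all the scalings. Now take $r=4$.
\end{proof}

\begin{lemma}\label{ends}
Let $\cS$ be a stack, $K\in\cD(\cS\times\cM_\nu)$ and $\nu=\nu'+\nu''$. Let $\zeta',\zeta''$ be the scalings of $V_{\nu'},V_{\nu''}$. If $(\id\times\Res_{\nu',\nu''})K$ is $\zeta''$-trivial and $(\id\times\Res_{\nu'',\nu'})K$ is $\zeta'$-trivial, then the first complex is also $\zeta'$-trivial.
\end{lemma}
\begin{proof}
Up to shifts, the two complexes are the hyperbolic localizations $C^+,C^-$ of $K$ defined by $\rE^+,\rE^-$. Both map to the restriction $C^0$ of $K$ to $\cS\times\rE^0$. The cones are direct images from the loci $\rE^\pm\setminus0$, so they are killed by the Euler class $e$ of $\rE^+\oplus\rE^-$. Hence $e\cdot\id_{C^+}$ factors through $C^0$, and $e\cdot\id_{C^0}$ factors through a shift of $C^-$. It follows that $e^2\cdot\id_{C^+}$ factors through a shift of $C^-$.

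Form $\eta$ with respect to $\zeta'$. Since $\eta_{C^-}=0$, naturality gives $\pr^*(e^2)\cdot\eta_{C^+}=0$. The source and target of $\eta_{C^+}$ are $\zeta''$-trivial, and $\pr^*e$ is $\zeta''$-monic. Thus $\eta_{C^+}=0$ by Lemma \ref{trivial}(e).
\end{proof}

\subsection{Complete collineations}\label{coll}\

We recall some classical facts, valid in any characteristic, see \cite{Laksov} and \cite[Section 6.1]{BK}. Let $V,V'$ be vector spaces of dimension $n>0$. A \emph{complete collineation} from $V$ to $V'$ is a sequence $c=(\varphi_0,\dots,\varphi_m)$ of nonzero linear maps, each given up to a scalar,
$$\varphi_0:V\to V',\qquad\varphi_j:\ker\varphi_{j-1}\to\coker\varphi_{j-1},$$
with $\varphi_m$ invertible. It determines a flag of kernels in $V$ and a flag of images in $V'$. Complete collineations are the points of the closure of the set of isomorphisms in $\prod_{r=1}^n\bbP\Hom(\wedge^rV,\wedge^rV')$.

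This projective variety has an open chart $U^-\times\bbA^{n-1}\times U^+$ for each pair of ordered bases, where $U^\pm$ are the unitriangular groups. The chart is
$$(u',t,u'')\mapsto u'd(t)u'',\qquad d(t)=\mathrm{diag}(1,t_1,t_1t_2,\dots,t_1\cdots t_{n-1}).$$
If $t_r=0$ exactly for $r\in\{r_1<\dots<r_m\}$, then $d(t)$ means the collineation whose $\varphi_j$ is $\mathrm{diag}(1,t_{r_j+1},t_{r_j+1}t_{r_j+2},\dots)$ on the block $(r_j,r_{j+1}]$ and zero on the later blocks. Here $r_0=0$ and $r_{m+1}=n$. The equations $t_r=0$ define invariant divisors $D_1,\dots,D_{n-1}$.

Now let $V,V'$ be two copies of $V_\delta$, $\delta\ne0$. Let $C_\delta$ be the set of collineations in which all $\varphi_j$ are $I$-graded. The rank vectors $(\delta_0,\dots,\delta_m)$ of the $\varphi_j$ form the \emph{type} of $c$. The set $C_\delta$ is the part of the fixed locus of $(k^*)^I$ on which this torus acts trivially on the $n$ tautological lines. So it is a smooth projective $\rG_\delta\times\rG_\delta$-variety. It is covered by the above charts, with homogeneous bases of matching degrees and graded $u',u''$.

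Let $\cV_\delta\subset\rE_\delta\times\rE_\delta\times C_\delta$ consist of the triples $(x,x',c)$ such that $\varphi_0:(V,x)\to(V',x')$, and then successively each $\varphi_j$, is a morphism of representations. Over $d(t)$, it is given by the following equations on the matrix entries of each arrow:
$$x'_{ab}=t_b\cdots t_{a-1}\,x_{ab}\quad(a\geqslant b),\qquad x_{ab}=t_a\cdots t_{b-1}\,x'_{ab}\quad(a<b).$$
Indeed, for $a,b$ in different blocks they say that the two flags are stable, and within a block they say that $\varphi_j$ intertwines. Hence $\cV_\delta$ is a vector subbundle over $C_\delta$. In particular, it is smooth and projective over $\rE_\delta\times\rE_\delta$.

Put $\cX_\delta=[\cV_\delta/\rG_\delta\times\rG_\delta]$. Let $g:\cX_\delta\to\cM_\delta$ be the source and $f:\cX_\delta\to\cM_\delta$ the target of the collineation. Define
$$\Theta_\delta=(g,f)_!\Lambda,\qquad B_\delta=\Ind_{\delta,\delta}\Theta_\delta,\qquad\mathsf T_\delta(F)=g_!f^*F=(\pr_1)_!(\Theta_\delta\otimes\pr_2^*F).$$
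The complex $\mathsf T_\delta(F)$ is constructible and bounded above.

\section{Main theorem and proof}

For $\alpha+\beta=\alpha'+\beta'$, let $\cN$ be the set of $\lambda=(\alpha_1,\alpha_2,\beta_1,\beta_2)\in(\bbN I)^4$ with
$$\alpha=\alpha_1+\alpha_2,\quad\beta=\beta_1+\beta_2,\quad\alpha'=\alpha_1+\beta_1,\quad\beta'=\alpha_2+\beta_2.$$
Let $\tau_\lambda$ exchange the middle factors of $\cM_{\alpha_1}\times\cM_{\alpha_2}\times\cM_{\beta_1}\times\cM_{\beta_2}$. For $F\in\cD(\cM_\alpha\times\cM_\beta)$, put
$$\Phi_\lambda(F)=(\Ind_{\alpha_1,\beta_1}\times\Ind_{\alpha_2,\beta_2})(\tau_\lambda)_!(\Res_{\alpha_1,\alpha_2}\times\Res_{\beta_1,\beta_2})(F)[-(\alpha_2,\beta_1)].$$
If $(\alpha',\beta')=(\alpha,\beta)$ and $\lambda=(\alpha,0,0,\beta)$, then $\Phi_\lambda(F)=F$. So Theorem \ref{intro} follows from Lemma \ref{res-formal} and the following more precise statement.

\begin{theorem}\label{main}
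(a) If $F\in\cD(\cM_\alpha\times\cM_\beta)$ is formal, then $\Ind_{\alpha,\beta}F$ is formal, and for all $\alpha',\beta'$
$$\Res_{\alpha',\beta'}\Ind_{\alpha,\beta}F\simeq\bigoplus_{\lambda\in\cN}\Phi_\lambda(F).$$
(b) The complexes $\Theta_\delta$ and $B_\delta$ are formal.\\
(c) Let $A\in\cD(\cM_\alpha)$. Suppose that for each $0\neq\delta\leqslant\alpha$, the complex $A\boxtimes B_\delta$ is a direct summand of $\Res_{\alpha,2\delta}C$ for some $C\in\cD(\cM_{\alpha+2\delta})$. Then $A$ is formal.\\
(d) For $\alpha\neq0$, a complex $A\in\cD(\cM_\alpha)$ is formal if and only if it is a direct summand of $\mathsf T_\alpha(F)$ for some $F\in\cD(\cM_\alpha)$.
\end{theorem}

\subsection{The two sides of the formula}\

Let $\St=\cF_{\alpha',\beta'}\times_{\cM_{\alpha+\beta}}\cF_{\alpha,\beta}$. It classifies a representation $R$ with two subrepresentations $N,N'$ of dimension vectors $\beta',\beta$. Put $r=(R/N,N)$ and $r'=(R/N',N')$. By base change,
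$$\Res_{\alpha',\beta'}\Ind_{\alpha,\beta}F\simeq r_!r'^*F[M],\qquad M=-\langle\alpha,\beta\rangle-\langle\alpha',\beta'\rangle.$$
Let $\St_\lambda$ be the stratum where $N\cap N'$ has dimension vector $\beta_2$. The following computation is known, see \cite{Lusztig,FLX,BuH}.

\begin{lemma}\label{pieces}
For every $F$, we have $(r|_{\St_\lambda})_!(r'|_{\St_\lambda})^*F[M]\simeq\Phi_\lambda(F)$.
\end{lemma}
\begin{proof}
On $\St_\lambda$ we can take the underlying spaces to be
$$R=V_{\alpha_1}\oplus V_{\alpha_2}\oplus V_{\beta_1}\oplus V_{\beta_2},\quad N=V_{\alpha_2}\oplus V_{\beta_2},\quad N'=V_{\beta_1}\oplus V_{\beta_2}.$$
Then $\St_\lambda$ is the quotient of a space of block matrices by a group of block matrices. In both, the off-diagonal blocks are
$$\alpha_1\to\alpha_2,\quad\beta_1\to\beta_2,\quad\alpha_1\to\beta_1,\quad\alpha_2\to\beta_2,\quad\alpha_1\to\beta_2.$$
By base change, $\Phi_\lambda$ is a shift of pullback and pushforward through the fibre product of $\cF_{\alpha_1,\alpha_2}\times\cF_{\beta_1,\beta_2}$ and $\cF_{\alpha_1,\beta_1}\times\cF_{\alpha_2,\beta_2}$ over the product of the four stacks $\cM$. This fibre product has the same presentation, with the last block factored out of the space and the group.

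The morphism $\rho$ from $\St_\lambda$ to it is therefore as in (F1), of relative dimension $-\langle\alpha_1,\beta_2\rangle$. Both $r$ and $r'$ factor through $\rho$. It remains to observe that
$$M+2\langle\alpha_1,\beta_2\rangle=-\langle\alpha_1,\alpha_2\rangle-\langle\beta_1,\beta_2\rangle-\langle\alpha_1,\beta_1\rangle-\langle\alpha_2,\beta_2\rangle-(\alpha_2,\beta_1),$$
by bilinearity.
\end{proof}

\begin{proposition}\label{sufficient}
Theorem \ref{main}(a) holds.
\end{proposition}
\begin{proof}
Since $F$ is formal, Lemma \ref{trivial}(c) shows that $\Phi_\lambda(F)$ is trivial for the scaling of $V_{\alpha'}$ and for the scaling $\zeta$ of $V_{\beta'}$. So it suffices to prove the decomposition.

By (F1), we may replace $\St$ by $\cY=[Y/\rG_{\alpha'}\times\rG_{\beta'}]$. Here $Y$ consists of the pairs $(x,N')$, where $x$ is a representation on $V_{\alpha'}\oplus V_{\beta'}$ preserving both $V_{\beta'}$ and $N'$. Let $\cY_s$ be the locus where $N'\cap V_{\beta'}$ has total dimension $s$. Each $\cY_{\geqslant s}$ is closed. By semicontinuity at each vertex, the strata with $|\beta_2|=s$ are open and closed in $\cY_s$. Thus $\cY_s$ contributes $\bigoplus_{|\beta_2|=s}\Phi_\lambda(F)$, by Lemma \ref{pieces}.

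Let $\cY^0$ be the locus where $N'$ is $\zeta$-stable. Each $\cY^0\cap\cY_s$ is closed, being the preimage of a union of products of Grassmannians. Outside $\cY^0$, the space
\begin{equation}\label{common}
N'/(N'\cap V_{\alpha'}+N'\cap V_{\beta'})
\end{equation}
is nonzero, and the two projections identify it with subquotients of $V_{\alpha'}$ and of $V_{\beta'}$. Stratify by the dimensions of the two intersections. On each stratum, the bundle $\Hom_k(V_{\alpha'},V_{\beta'})$ of all linear maps has the endomorphism bundle of \eqref{common} as a subquotient. By (F2), its Euler class is nilpotent on $\cY\setminus\cY^0$. This class is $\zeta$-monic, so Lemma \ref{split} applies.
\end{proof}

\subsection{The test complexes}\

\begin{proposition}\label{theta}
The complex $\Theta_\delta$ is formal.
\end{proposition}
\begin{proof}
We begin with a general observation. Let $L$ be a connected group with a central cocharacter $\zeta$, let $X,W$ be representations of $L$, and let $C\subset\bbP(W)$ be closed and $L$-stable. Let $Y\subset X\times C$ be a smooth closed $L$-stable subvariety, with projection $\pi$ to $X$. Define $X^0\xleftarrow{\kappa}X^{\geqslant0}\xrightarrow{\iota}X$ by the weights of $\zeta$. Suppose that some $\zeta$-monic class in $H^\bullet(BL)$ is nilpotent on $[(C\setminus C^\zeta)/L]$. We claim that
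\begin{equation}\label{fixed}
\kappa_!\iota^*\pi_!\Lambda_Y\simeq\bigoplus_{Y_0}\pi_!\Lambda_{Y_0}[-2d(Y_0)]
\end{equation}
equivariantly, where $Y_0$ runs over the components of $Y^\zeta$ and the $d(Y_0)$ are integers.

Partition $Y\cap(X^{\geqslant0}\times C)$ by the lowest weight $s$ that occurs in a vector representing the point of $C$. By the theorem of Bia\l ynicki-Birula \cite{BB}, the $Y_0$ are smooth, and $\lim_{z\to0}\zeta(z)$ makes each part a disjoint union of affine space bundles over some of the $Y_0$. By (F1), the parts contribute the terms of \eqref{fixed}, and these are $\zeta$-trivial. Now apply Lemma \ref{split}, with $\cY^0$ the preimage of $C^\zeta$.

Decompose the source space as $V=V^1\oplus V^2$, and let $\zeta$ scale $V^2$. Let $e$ be the Euler class of $\Hom_k(V^1,V^2)\otimes\End_k(V')$, which is $\zeta$-monic. If $c\in C_\delta$ is not fixed by $\zeta$, there are two possibilities.

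(i) Some member of the flag of kernels is not $\zeta$-stable. Then $V^1$ and $V^2$ have a common nonzero subquotient, as in \eqref{common}.

(ii) The flag is stable, and one of its graded pieces is $P^1\oplus P^2$ with both weight spaces nonzero. Then $\Hom(P^1,P^2)$ is a subquotient of $\Hom_k(V^1,V^2)$. Conjugation by the relevant $\varphi_j$ makes its dual a subquotient of $\End_k(V')$.

In both cases, after stratifying by the dimensions involved, our bundle has a subquotient with a nowhere vanishing section. So $e$ is nilpotent off $C_\delta^\zeta$, and \eqref{fixed} applies to $Y=\cV_\delta$.

Next decompose the target $V'$, and let $\zeta'$ scale its second summand. The same argument with the flag of images shows that \eqref{fixed} applies to $\zeta'$ and each component of $\cV_\delta^\zeta$. Hence each restriction of $\Theta_\delta$ is a sum of shifted direct images of constant sheaves on components of $\cV_\delta^{\zeta,\zeta'}$. The scalars of $V$ and of $V'$ act trivially on $\cV_\delta$, so all four scalings act trivially on these components. We conclude by Lemma \ref{trivial}(b),(c).
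\end{proof}

\subsection{Extension across the boundary}\

In this subsection and the next, we fix $\delta\ne0$, a stack $\cS$ and $K\in\cD(\cS\times\cM_\delta)$, and we assume:

\smallskip
(H) For all $\delta=\delta'+\delta''$ with $\delta',\delta''\neq0$, the complex $(\id\times\Res_{\delta',\delta''})K$ is trivial for the scaling of $V_{\delta'}$.
\smallskip

We drop $\cS$ from the notation. Every stack below is multiplied by $\cS$, and every morphism is the identity on that factor.

For a stack $\cZ$ with two morphisms $f,g:\cZ\to\cM_\delta$, put
$$\bbH(\cZ)=\Hom^\bullet(f^*K,g^!K).$$
Substacks carry the restrictions of $f$ and $g$. A closed substack $\cZ'\subset\cZ$ gives a long exact sequence
\begin{equation}\label{les}
\cdots\to\bbH(\cZ')\to\bbH(\cZ)\to\bbH(\cZ\setminus\cZ')\to\bbH(\cZ')[1]\to\cdots,
\end{equation}
which is linear over the even cohomology of $\cZ$.

One example is $\cX_\delta$. For the other, let $\cW$ be the stack of quadruples $(R,N,N',c)$, where $R$ is a representation of dimension vector $2\delta$, $N,N'$ are subrepresentations of dimension vector $\delta$, and $c$ is a complete collineation of representations from $N'$ to $R/N$. Put
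$$f=R/N',\qquad g=N.$$
Let $\psi:N'\to R/N$ be the canonical map. Define closed substacks
$$\cW_0=\{\psi=0\}=\{N=N'\}\ \subset\ \cY=\{\psi\in k\varphi_0\}\ \subset\ \cW.$$
A superscript $\circ$ denotes the open locus where $\varphi_0$ is invertible.

\begin{lemma}\label{extend}
Let $\cZ$ be $\cX_\delta$ or $\cY\setminus\cW_0$. Then $\bbH(\cZ)\to\bbH(\cZ^\circ)$ is surjective.
\end{lemma}
\begin{proof}
For $J\subset\{1,\dots,|\delta|-1\}$, let $\cZ_J$ be the locus where $c\in D_r$ exactly for $r\in J$. Starting with $\cZ^\circ=\cZ_\varnothing$, add the $\cZ_J$ one at a time, in order of increasing $|J|$. At each step, $\cZ_J$ is attached as a closed substack to an open substack $\cO$. The canonical sections of the line bundles of the $D_r$, $r\in J$, have no common zero on $\cO$. So $\prod_{r\in J}c_1(D_r)$ kills $\bbH(\cO)$. By \eqref{les}, it suffices to show that each $c_1(D_r)$, $r\in J$, acts injectively on $\bbH(\cZ_J)$.

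The stack $\cZ_J$ is a disjoint union of open and closed parts on which the type $(\delta_0,\dots,\delta_m)$ is constant. Fix such a part $\cZ'$. Then $J=\{r_1,\dots,r_m\}$ with $r_j=|\delta_0+\dots+\delta_{j-1}|$. All points of $\cZ'$ become isomorphic when the arrows are forgotten. This gives a presentation $\cZ'=[\Xi/L\ltimes U]$, with $\Xi$ a vector space and $U$ connected unipotent, as follows. Let $V_j,V'_j$ be copies of $V_{\delta_j}$.

\emph{The case $\cZ=\cX_\delta$.} The source is $\bigoplus V_j$ and the target is $\bigoplus V'_j$. We have $L=\prod_{j=0}^m(\rG_{\delta_j}\times\Gm)$, where $\rG_{\delta_j}$ acts on $V_j$ and $V'_j$, and $\Gm$ scales $V_j'$. The space $\Xi$ consists of pairs of block triangular representations, for the orders $V_0,\dots,V_m$ and $V'_m,\dots,V'_0$, with the same diagonal block on $V_j$ and $V'_j$. Orders are listed from quotient to subrepresentation.

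\emph{The case $\cZ=\cY\setminus\cW_0$.} Here $\varphi_0$ is $\psi$, with kernel $N\cap N'$ and cokernel $R/(N+N')$. Put $V'_0=V_0$, and let $V_0^\sharp$ be another copy of $V_{\delta_0}$. Then
$$R=V'_m\oplus\dots\oplus V'_1\oplus(V_0\oplus V_0^\sharp)\oplus V_1\oplus\dots\oplus V_m,$$
$$N=V_0\oplus V_1\oplus\dots\oplus V_m,\qquad N'=V_0^\sharp\oplus V_1\oplus\dots\oplus V_m.$$
We have $L=\rG_{\delta_0}\times\rG_{\delta_0}\times\prod_{j=1}^m(\rG_{\delta_j}\times\Gm)$. The space $\Xi$ consists of the representations on $R$ that are block triangular in the displayed order, whose diagonal block on $V_0\oplus V_0^\sharp$ preserves both summands, and whose diagonal blocks on $V_j$ and $V'_j$ agree for $j\geqslant1$.

In both cases we can write $\Xi=\Xi_0\oplus\Xi_f\oplus\Xi_g\oplus\Xi'$ as a representation of $L$. Here $\Xi_0$ consists of the diagonal blocks, $\Xi_f$ of the off-diagonal blocks among $V'_m,\dots,V'_0$, $\Xi_g$ of those among $V_0,\dots,V_m$, and $\Xi'$ of the remaining blocks. On $[\Xi/L]$, the morphism $f$ factors through $[\Xi_0\oplus\Xi_f/L]$, and $g$ factors through $[\Xi_0\oplus\Xi_g/L]$.

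Let $K_f$ be the $*$-pullback of $K$ to the first of these stacks, and $K_g$ the $!$-pullback to the second. Let $\kappa_f,\kappa_g$ be their projections to $[\Xi_0/L]$. By (F1), base change and adjunction, there is an $H^\bullet(BL)$-linear isomorphism
$$\bbH(\cZ')\simeq\Hom^\bullet((\kappa_f)_!K_f,(\kappa_g)_*K_g),$$
up to a shift of degrees.

For $1\leqslant j\leqslant m$, let $\zeta_j$ be the central cocharacter of $L$ that scales $V'_j,\dots,V'_m$. It acts trivially on $\Xi_0$. The complex $(\kappa_f)_!K_f$ is a shifted pullback of $\Res_{\delta_m,\dots,\delta_0}K$. It is $\zeta_j$-trivial, by (H) for $\delta'=\delta_j+\dots+\delta_m$ and transitivity. The complex $(\kappa_g)_*K_g$ is also $\zeta_j$-trivial, by Lemma \ref{trivial}(c), because $\zeta_j$ acts trivially on $V_0\oplus\dots\oplus V_m$.

Finally, in the chart of subsection \ref{coll}, $\zeta_j(z)$ multiplies $t_{r_j}$ by $z$. So on $[\Xi/L]$ the line bundle of $D_{r_j}$ comes from a character of $L$ of $\zeta_j$-weight $\pm1$. By Lemma \ref{trivial}(e), $c_1(D_{r_j})$ acts injectively on $\bbH(\cZ')$.
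\end{proof}

\subsection{From splitting to triviality}\

\begin{lemma}\label{smooth}
The morphism $g:\cY^\circ\to\cM_\delta$ is smooth, of constant relative dimension.
\end{lemma}
\begin{proof}
Pass to the $\Gm$-torsor of representatives $\varphi$ of $\varphi_0$, and write $\psi=t\varphi$. The endomorphism
$$\theta:R\to R/N\xrightarrow{\varphi^{-1}}N'\subset R$$
satisfies $\theta^2=t\theta$, $\ker\theta=N$ and $\im\theta=N'$. At each point, $R$ is free of rank vector $\delta$ over $k[\theta]/(\theta^2-t\theta)$. For $t=0$ this holds because $\ker\theta=\im\theta$, and for $t\neq0$ because $R=N\oplus N'$. By Nakayama's lemma, $R$ is locally free in families. Conversely, such a module structure recovers $N,N',\varphi$.

Choosing bases therefore gives a smooth cover by $\bbA^1\times\rE_\delta\times\rE_\delta$, where $(t,x_0,x_1)$ corresponds to the representation $x_0+x_1\theta$. Since $N=(\theta-t)R\simeq R/\theta R$, the morphism $g$ becomes $(t,x_0,x_1)\mapsto x_0$.
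\end{proof}

\begin{proposition}\label{key}
Assume (H). Suppose that $K\boxtimes\Theta_\delta$ is a direct summand of $(\Res_{\delta,\delta}\times\id)C$ for some $C\in\cD(\cM_{2\delta}\times\cM_\delta)$. Then $K$ is trivial for the scaling of $V_\delta$.
\end{proposition}
\begin{proof}
\emph{Step 1. The map $\bbH(\cW_0)\to\bbH(\cW)$ is injective.}
The functor $q_!p^*$ is left adjoint to $p_*q^!$. The counit of an adjunction is a split epimorphism on objects in the image of the left adjoint, and hence on their direct summands. Here the counit is
$$q_!p^*p_*q^!\to q_!q^!\xrightarrow{\simeq}\id.$$
By proper base change, the first arrow is a shift of the map $r_!r'^*\to q_!q^*$ given by restriction from $\St$ to the diagonal $\{N=N'\}$.

Apply this to $K\boxtimes\Theta_\delta$, with the last factor $\cM_\delta$ as a parameter $T$. We obtain a split epimorphism of complexes on the stack of triples $(R/N,N,T)$. Pull it back along the diagonal morphism $T=R/N$. By base change, the projection formula and the definition of $\Theta_\delta$, the result is the restriction map
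$$w_!f^*K\to(w|_{\cW_0})_!(f|_{\cW_0})^*K,\qquad w=(R/N,N):\cW\to\cM_\delta\times\cM_\delta.$$
So this map is a split epimorphism. Since $g=\pr_2w$, applying $\Hom^\bullet(-,\pr_2^!K)$ proves the claim.

\emph{Step 2. There is a morphism $\omega:f^*K\to g^*K$ on $\cY^\circ$ that is invertible outside $\cW_0$.}
The injection of Step 1 factors through $\bbH(\cY)$. By \eqref{les}, the first of the maps
$$\bbH(\cY)\to\bbH(\cY\setminus\cW_0)\to\bbH(\cY^\circ\setminus\cW_0)$$
is surjective. The second is surjective by Lemma \ref{extend}.

On $\cY^\circ\setminus\cW_0$ we have $R=N\oplus N'$, so $f\simeq g$. By Lemma \ref{smooth}, $g^!K$ is a shift of $g^*K$ on $\cY^\circ$. Hence the identity of $g^*K$ is a homogeneous element of $\bbH(\cY^\circ\setminus\cW_0)$. Lift it to $\bbH(\cY)$ and restrict the lift to $\cY^\circ$. This gives $\omega$.

\emph{Step 3. Conclusion.}
A point of $[\bbA^1/\Gm]\times\cM_\delta$ consists of a line $\cL$, an element $t\in\cL$ and a representation $N$. Put
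$$R=N\oplus(N\otimes\cL),\qquad N'=\{(v,v\otimes t)\mid v\in N\}.$$
Then $N'\simeq N$ and $R/N=N\otimes\cL$. Let $c$ be given by the line $\id\otimes\cL\subset\Hom(N',R/N)$, which contains $\psi=\id\otimes t$. This defines a morphism
$$b:[\bbA^1/\Gm]\times\cM_\delta\to\cY^\circ,$$
and $b^{-1}(\cW_0)$ is the locus $t=0$. We have $gb=N$ and $fb=R/N'\simeq N\otimes\cL$. So $b^*\omega$ is a morphism from the pullback of $a^*K$ to that of $\pr^*K$, and it is invertible for $t\neq0$. Lemma \ref{trivial}(d) finishes the proof.
\end{proof}

\subsection{Proof of the main theorem}\

\begin{proof}[Proof of Theorem \ref{main}]
Part (a) is Proposition \ref{sufficient}. Part (b) follows from Proposition \ref{theta} and part (a).

(c) We prove by induction on $|\delta|$ that $K=\Res_{\alpha-\delta,\delta}A$ is trivial for the scaling of $V_\delta$, for all $0\neq\delta\leqslant\alpha$. Take $\cS=\cM_{\alpha-\delta}$.

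Let $\delta=\delta'+\delta''$ with both terms nonzero. By the induction hypothesis,
$$(\id\times\Res_{\delta',\delta''})K\simeq(\Res_{\alpha-\delta,\delta'}\times\id)\Res_{\alpha-\delta'',\delta''}A$$
is trivial for the scaling of $V_{\delta''}$. The same holds with $\delta'$ and $\delta''$ exchanged. So Lemma \ref{ends} gives (H). For $|\delta|=1$ this condition is empty.

By (a) and (b), $\Theta_\delta$ is a summand of $\Res_{\delta,\delta}B_\delta$. Apply $\Res_{\alpha-\delta,\delta}\times\Res_{\delta,\delta}$ to the hypothesis on $A\boxtimes B_\delta$. We find that $K\boxtimes\Theta_\delta$ is a summand of
$$\Res_{\alpha-\delta,\delta,\delta,\delta}C\simeq(\id\times\Res_{\delta,\delta}\times\id)\Res_{\alpha-\delta,2\delta,\delta}C.$$
Proposition \ref{key} completes the induction.

The case $\delta=\alpha$ shows that every $\Res_{\alpha-\delta,\delta}A$ is also trivial for the simultaneous scaling of both factors. By Lemma \ref{trivial}(c), it is trivial for the scaling of $V_{\alpha-\delta}$. Thus $A$ is formal.

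(d) By base change and the projection formula,
$$\Res_{\alpha_1,\alpha_2}\mathsf T_\alpha(F)\simeq(\pr_1)_!\big((\Res_{\alpha_1,\alpha_2}\times\id)\Theta_\alpha\otimes\pr_2^*F\big).$$
This is trivial for both scalings, by (b) and Lemma \ref{trivial}(c). So every bounded summand of $\mathsf T_\alpha(F)$ is formal.

Conversely, let $A$ be formal. Then $K=A$ satisfies (H), with $\delta=\alpha$ and $\cS$ a point. We have $\cX_\alpha^\circ=B\Gm\times\cM_\alpha$, on which $f=a$ and $g=\pr$. Choose an isomorphism $a^*A[-2]\simeq\pr^*A[-2]=\pr^!A$. By Lemma \ref{extend}, it extends to a morphism $f^*A[-2]\to g^!A$ on $\cX_\alpha$. Extension by zero from $\cX^\circ_\alpha$ and adjunction give morphisms
$$\pr_!\pr^!A\to\mathsf T_\alpha(A[-2])\to A$$
whose composite is the counit. The counit has a section because $\pr$ has the section $\sigma$. So $A$ is a summand of $\mathsf T_\alpha(A[-2])$.
\end{proof}

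\section{Formal complexes and semisimple complexes}

\subsection{Examples of formal complexes}\

For any $\Lambda$, the constant sheaf on $\cM_\nu$ is formal, since its restrictions are shifted constant sheaves. Hence Lusztig's complexes, which are iterated inductions of constant sheaves, are formal, and so are their summands.

The extension by zero of any perverse sheaf on the open substack of simple representations is formal as well, because its proper restrictions vanish.

\begin{proposition}\label{ss}
(a) If $k=\overline{\bbF}_q$ and $\Lambda=\overline{\bbQ}_l$, then every mixed semisimple complex is formal.\\
(b) If $k=\Lambda=\bbC$, then every semisimple complex is formal.
\end{proposition}
\begin{proof}
(a) Hyperbolic localization preserves purity \cite[Theorem 8]{Braden}, so the restrictions of such a complex are semisimple, see \cite[Proposition 2.10]{FLX}. Apply Lemma \ref{trivial}(b).

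(b) We use two theorems. First, projective direct images of semisimple complexes on complex quasi-projective varieties are semisimple \cite{Mochizuki}. The equivariant version follows by approximating the classifying space, as in \cite{BL}. Second, for $\Gm$-equivariant complexes, $\kappa_!\iota^*\simeq\kappa^-_*(\iota^-)^!$, where $\kappa^-,\iota^-$ are defined by the opposite weights \cite[Theorem 1]{Braden}. The family below is the interpolation of \cite{DG}.

Let $A$ be a simple perverse sheaf. In the notation of \eqref{hyp}, let $L=\rG_{\nu'}\times\rG_{\nu''}$ and let $\zeta$ scale $V_{\nu''}$. By Lemma \ref{trivial}(b),(c), it suffices to show that $\kappa_!\iota^*A$ is $\zeta$-trivial. Define $p_1,p_2:\bbA^1\times\rE_\nu\to\bbA^1\times\rE_\nu$ by
$$p_1(t,x)=(t,tx^-,x^0,x^+),\qquad p_2(t,x)=(t,x^-,x^0,tx^+).$$
Let an extra copy of $\Gm$ act on the source by $(zt,z^{-1}x^-,x^0,x^+)$. On the targets it scales $t$, and it acts on $\rE_\nu$ trivially for $p_1$ and through $\zeta$ for $p_2$. Let $A_1,A_2$ be the corresponding $\Gm\times L$-equivariant structures on $\Lambda[1]\boxtimes A$. Over $t\neq0$, the complexes $p_1^*A_1$ and $p_2^!A_2$ are the same simple perverse sheaf. Let $P$ be its intermediate extension.

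The map $p_1$ is an open chart of the blow-up along $t=x^-=0$, and $p_2$ is one of the blow-up along $t=x^+=0$. By the decomposition theorem, $A_j$ is a summand of the direct image of the intermediate extension on the $j$-th blow-up. Adjunction gives morphisms
$$p_1^*A_1\to P\to p_2^!A_2,$$
invertible over $t\ne0$.

Apply hyperbolic localization for $\zeta$ to their composite. As $p_1$ is the identity on $x^-=0$, the first term gives $\kappa_!\iota^*A_1$. As $p_2$ is the identity on $x^+=0$, Braden's isomorphism shows that the last term gives $\kappa_!\iota^*A_2$. Up to a common shift, these are the pullbacks of $\pr^*\kappa_!\iota^*A$ and $a^*\kappa_!\iota^*A$ to $[\bbA^1/\Gm]\times[\rE^0/L]$. We conclude by Lemma \ref{trivial}(d).
\end{proof}

\begin{proof}[Proof of Corollary \ref{largest}]
(a) Since $\cV_\delta$ is smooth and projective over $\rE_\delta\times\rE_\delta$, the complexes $\Theta_\delta$ and $B_\delta$ are pure, and hence semisimple \cite{BBD}. Now combine Theorem \ref{intro} with Proposition \ref{ss}(a).

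(b) Let $Q$ be of finite type. Each $\rE_\alpha$ has finitely many orbits, with connected stabilizers. So $\Theta_\alpha=\bigoplus_jP_j\boxtimes P'_j$, where $P_j,P_j'$ are shifted simple perverse sheaves, and
$$\mathsf T_\alpha(F)=\bigoplus_jP_j\otimes R\Gamma_c(\cM_\alpha,P'_j\otimes F).$$
For each $n$, this is the sum of a bounded semisimple complex and a complex in degrees $\leqslant-n$. For large $n$, the latter has no nonzero map to a given bounded complex. So every bounded summand of $\mathsf T_\alpha(F)$ is semisimple, and Theorem \ref{main}(d) applies.

Otherwise some $\rE_\alpha$ has infinitely many orbits, by Gabriel's theorem. It then contains an irreducible closed invariant subset without a dense orbit. By Rosenlicht's theorem, this subset has a smooth invariant open subset $Y$ with a nonconstant invariant function $h:Y\to\bbA^1$. Let $P$ be the intersection complex of the closure of the graph of $h$ in $\bbA^1\times\rE_\alpha$. It is pure, so its restrictions in the second variable are semisimple, as in Proposition \ref{ss}(a).

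Remove one value of $h$ from $\bbA^1$ to obtain an open set $U$, and put $A=(\pr_2)_!(P|_{U\times\rE_\alpha})$. By base change and Lemma \ref{trivial}(b),(c), $A$ is formal. It is supported on $\overline Y$. Its restriction to $Y$ is a shift of $j_!\Lambda$, where $j$ is the inclusion of the nonempty proper open subset $h^{-1}(U)$. So $A$ is not semisimple.
\end{proof}

\subsection{Counterexamples}\

\begin{corollary}
(a) For every nonempty $Q$ and every $\Lambda$, formula \eqref{G} fails for some pair $(A,B_\delta)$.\\
(b) If $Q$ has an arrow which is not a loop, then $A$ can be taken to be perverse.\\
(c) Let $\Lambda$ have characteristic $l>0$, and let $Q$ have two vertices $i,j$ and three arrows $i\to j$. Then \eqref{G} fails for a pair of semisimple complexes.
\end{corollary}
\begin{proof}
By Lemma \ref{trivial}(e), a nonzero complex killed by a $\zeta$-monic class is not $\zeta$-trivial.

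(a) For a vertex $i$, let $A$ be the direct image with compact supports of $\Lambda$ under $\rE_i\to\cM_i$. It is killed by $c_1(V_i)$, so it is not formal. Apply Theorem \ref{intro}.

(b) Let $h:i\to j$ with $i\ne j$. Let $O\simeq\Gm$ be the orbit in $\rE_{i+j}$ on which $x_h$ is the only nonzero arrow. The extension by zero $A$ of $\Lambda_O[1]$ is perverse. The complex $\Res_{i,j}A$ is a nonzero direct image from $O$, so it is killed by $c_1(\Hom(V_i,V_j))$. Hence $A$ is not formal.

(c) Let $Z\subset\bbP^2$ be a smooth curve of degree $l$, and $Z^\times\subset\rE_{i+j}=\bbA^3$ the punctured cone over it. Let $A$ be the intersection complex of the closure of $Z^\times$. Up to a shift, $\Res_{j,i}A$ is the equivariant stalk at the origin, namely $S=\tau_{\leqslant1}R\Gamma(Z^\times,\Lambda)$.

Let $\Gm$ scale $V_i$. Then $H^1_{\Gm}(S)=H^1_{\Gm}(Z^\times)=H^1(Z)$. If $S$ were trivial for this scaling, this group would be isomorphic to $H^1(Z^\times)$. But the hyperplane class vanishes in $H^2(Z,\Lambda)$, so the Gysin sequence gives $\dim H^1(Z^\times)=\dim H^1(Z)+1$. Thus $S$ is not trivial.

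The step $\delta=i$ in the proof of Theorem \ref{main}(c) uses only the test complex $B_i$. Therefore \eqref{G} fails for $(A,B_i)$. Finally, $B_i$ is a shifted direct image of the constant sheaf on the projectivization of the universal rank two bundle on $BGL_2$. It is a sum of two shifted constant sheaves, and so it is semisimple.
\end{proof}

\end{document}
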